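# A short counting proof of Huang's theorem on disjoint cross-intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that if $n\ge 2k^2$, then the smaller of two disjoint cross-intersecting families of $k$-subsets of $[n]$ has at most $\frac12\binom{n-1}{k-1}$ members. We give a self-contained proof of under a page, using one extremal choice and the union bound. A refinement of the same count replaces the constant $2$ by the optimal constant $\log_2e$ of Frankl and Kupavskii.

## 1. Introduction

Two families $\mathcal A,\mathcal B\subseteq\binom{[n]}k$ are *cross-intersecting* if $A\cap B\neq\emptyset$ for all $A\in\mathcal A$ and $B\in\mathcal B$. They are *disjoint* if no set belongs to both. Answering a question of Kupavskii, Huang proved the following.

**Theorem 1** (Huang [5, Theorem 1.1]). *If $n\ge 2k^2$ and $\mathcal A,\mathcal B\subseteq\binom{[n]}k$ are disjoint and cross-intersecting, then*
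$$\min\{|\mathcal A|,|\mathcal B|\}\le\frac12\binom{n-1}{k-1}.$$

Splitting the $k$-sets through a fixed point into two halves shows that the bound is sharp, up to rounding.

### Previous proofs

I know of two proofs.

* Huang [5] proves an auxiliary statement for families of two different uniformities $k$ and $l$. He shifts both families, passes to their traces on $[k+l]$, selects a large layer of each trace, and uses induction on $n,k,l$.

* Frankl and Kupavskii [2] obtain the best known range. With $c=\log_2e$, they show that the bound holds for $n\ge ck^2+(2-c)k$ and fails for $2k<n\le ck^2-2ck+1$. Their deduction is short, but it rests on a theorem of Mörs [7] (see also Füredi [4]). That theorem says that if $n>2k$ and neither of two cross-intersecting families in $\binom{[n]}k$ has a point common to all its members, then the smaller has at most $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members. It contains the Hilton–Milner theorem, and it supplies the whole difficult case of Theorem 1.

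Mörs's theorem has since been refined in [3, 6], and extended to larger intersection sizes in [8], by considerably longer arguments.

### What is new

The contribution is the proof in Section 2. It covers all $k$ and all $n\ge2k^2$, and it quotes no other result. In particular it uses no shifting, shadows or eigenvalues, and no theorem of Erdős–Ko–Rado or Hilton–Milner type.

The counting device is the classical branching argument of Erdős and Lovász [1]; see [8] for a recent use of covers for cross-intersecting pairs. Branching from a smallest set that meets every member of a family loses a factor of about two here. The new step is to branch from a smallest set that meets *all but at most $\binom{n-2}{k-2}$* members. The members missing any smaller set are then too numerous to share two points, and this recovers the factor of two. The count in the easy Case 1 below is standard and appears in [2, 5].

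Section 3 is not needed for Theorem 1. It shows that the same proof reaches the optimal leading constant.

## 2. Proof of Theorem 1

If $k=1$, one of the families must be empty, so let $k\ge2$. Let $D_j=\binom{n-j}{k-j}$ be the number of $k$-sets containing a given $j$-set, with $D_{k+1}=0$, and put $D=D_2$. Since $n\ge2k^2$,
$$\frac{D_1}{D}=\frac{n-1}{k-1}\ge2(k+1),\qquad 
\frac{D_{j+1}}{D_j}=\frac{k-j}{n-j}\le\frac{k-2}{2k(k-1)}\le\frac1{2k}\quad(2\le j\le k).\tag{1}$$
Suppose for a contradiction that $|\mathcal A|,|\mathcal B|>D_1/2\ge(k+1)D$.

Say that a set *misses* $S$ if it is disjoint from $S$. Let $a(S)$ be the number of members of $\mathcal A$ containing $S$. Every member of $\mathcal A$ meets every $B\in\mathcal B$, so
$$a(S)\le\sum_{y\in B}a(S\cup\{y\})\le kD_{|S|+1}\qquad\text{whenever }B\in\mathcal B\text{ misses }S.\tag{2}$$

**Choose a smallest set $T$ that is missed by at most $D$ members of one of the two families.** By symmetry, let that family be $\mathcal A$. Then
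$$|\mathcal A|\le D+\sum_{x\in T}a(\{x\}).\tag{3}$$
Put $t=|T|$. We have $1\le t\le k$, because the empty set does not qualify and any member of $\mathcal B$ does.

**Case 1: $t=1$.** Write $T=\{x\}$. By (3), more than $kD$ members of $\mathcal A$ contain $x$, so by (2) every member of $\mathcal B$ contains $x$. Since $|\mathcal B|>kD$, the same argument with the families exchanged shows that every member of $\mathcal A$ contains $x$. The families are disjoint, so $|\mathcal A|+|\mathcal B|\le D_1$, a contradiction.

**Case 2: $t\ge2$.** Let $S$ be any set of size $t-1$. By the choice of $T$, more than $D$ members of $\mathcal B$ miss $S$. These members have at most one common point, since only $D$ sets of size $k$ contain a given pair. Let $B$ be one of them. Then for every $y\in B$, with at most one exception, some member of $\mathcal B$ misses $S\cup\{y\}$, and so $a(S\cup\{y\})\le kD_{t+1}$ by (2). For the exception we use $a(S\cup\{y\})\le D_t$. Thus (2) and (1) give
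$$a(S)\le D_t+(k-1)kD_{t+1}\le\frac k2D_t.$$

Every set of size less than $t-1$ is also missed by a member of $\mathcal B$. Applying the first inequality of (2) $t-2$ times, and then (1), we get for every point $x$
$$a(\{x\})\le k^{t-2}\cdot\frac k2D_t\le k^{t-2}\cdot\frac k2\cdot\frac{D}{(2k)^{t-2}}=\frac{kD}{2^{t-1}}.$$
Now (3) yields
$$|\mathcal A|\le D+\frac{t}{2^{t-1}}\,kD\le(k+1)D,$$
a contradiction. $\qquad\blacksquare$

## 3. Supplement: the optimal leading constant

The sum in (2) counts a set once for each of its points in $B$. Counting it only at its first point in $B$ gives the following.

**Theorem 2.** *The conclusion of Theorem 1 holds whenever $k\ge2$ and $n\ge c(k-1)(k+6)+2k$, where $c=\log_2e$.*

This range is contained in that of [2], which has a better linear term. The point is that the optimal constant $c$ also needs no appeal to Mörs's theorem.

*Proof.* Keep the notation $D_1$, $D$ and $a(S)$, and put
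$$p=\frac D{D_1}=\frac{k-1}{n-1},\qquad q=1-\prod_{j=0}^{k-1}\Bigl(1-\frac{k-1}{n-1-j}\Bigr),\qquad u=\frac{k-1}{n-2k}.$$
The hypothesis gives $n>k^2$ and $(k+6)u\le\ln2$. Each factor of the product is at least $1/(1+u)\ge e^{-u}$, and $u\ge p$. Hence $1-q\ge e^{-ku}\ge\frac12e^{6u}\ge\frac12+3p$, that is,
$$q+3p\le\tfrac12.\tag{4}$$

Fix a point $x$, and let $R$ be a uniformly random $k$-set containing $x$. We reveal $R$ gradually. Let $S$ be the set of points found in $R$ so far, starting with $S=\{x\}$. To *probe* a $k$-set that misses $S$, test its untested points one at a time for membership in $R$, stopping at the first positive answer. The probe *succeeds* if there is such an answer. The process ends if a probe fails.

After $i\le k-1$ successful probes and $j\le k-1$ further negative answers, at most $ik+j$ points other than $x$ have been tested. The next answer is therefore positive with conditional probability at most
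$$\frac{k-1-i}{n-1-ik-j}\le\frac{k-1}{n-1-j},$$
where the inequality holds because $n-1-j>k(k-1)$. So, whatever the history, a probe succeeds with probability at most $q$. Also, at the start of a probe, any specified point outside $S$ lies in $R$ with probability at most $p$. Finally, if $R\in\mathcal A$, then every probe of a member of $\mathcal B$ succeeds.

Now suppose that $|\mathcal A|,|\mathcal B|>D_1/2$, which exceeds $D$ by (4). Choose $T$ and $t$ as in Section 2, so that (3) holds and $1\le t\le k$.

If $T=\{x\}$, then $a(\{x\})/D_1>\frac12-p\ge q$. So no member of $\mathcal B$ misses $\{x\}$, since probing it would succeed with probability greater than $q$. As $|\mathcal B|>qD_1$, by symmetry no member of $\mathcal A$ misses $\{x\}$ either. Disjointness gives $|\mathcal A|+|\mathcal B|\le D_1$, a contradiction.

If $t\ge2$, start from any $x\in T$ and make $t-2$ probes, each of a member of $\mathcal B$ missing the current $S$. If they all succeed, then $|S|=t-1$. As in Case 2 above, there are $B\in\mathcal B$ missing $S$ and $z\in B$ such that, for each $y\in B\setminus\{z\}$, some member of $\mathcal B$ misses $S\cup\{y\}$. Probe $B$. If this finds a point $y\ne z$, also probe a member of $\mathcal B$ missing $S\cup\{y\}$.

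The probability that all probes made succeed is at most $q^{t-2}(p+q^2)$, and this bounds $\Pr(R\in\mathcal A)=a(\{x\})/D_1$. Since $q\le\frac12$, we have $tq^{t-2}\le2$. By (3) and (4),
$$\frac{|\mathcal A|}{D_1}\le p+tq^{t-2}(p+q^2)\le3p+2q^2\le3p+q\le\frac12,$$
a contradiction. $\qquad\blacksquare$
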